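\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\M}{{\cal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\result}[2]{\begin{quote}{\bf (#1)} {\it #2}\end{quote}}

\begin{document}
\title{\bf Components of the moduli spaces of maximally supersymmetric
solutions on noncommutative toroidal orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximally supersymmetric Yang-Mills fields on a noncommutative toroidal orbifold are equivariant connections of constant curvature. We study their moduli space on a fixed projective module, in any dimension and for any noncommutativity parameter. For every finite group $G$ with isolated fixed points it is $\Sym^r(X/G)$, where $X$ is a torus and $r$ is an explicit function of the charges. For other actions the moduli space can be disconnected. We give necessary and sufficient conditions for connectedness for all factorized orbifolds and for all cyclic groups acting on a doubled lattice. On $T^6/\Z_{6-II}$ a single module can carry arbitrarily many isolated solutions.
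\end{abstract}

\section{Introduction}

Compactifications of M(atrix) theory lead to gauge theories on noncommutative tori \cite{CDS} and on their quotients by finite groups \cite{KSz2}. A projective module fixes the brane charges, and the solutions with the most supersymmetry are the equivariant connections of constant curvature. The counting of BPS states starts from their moduli space $\M(E)$ on a given module $E$.

Connes and Rieffel \cite{CR} showed that for a two-torus this space is a symmetric power of a commutative torus. Konechny and Schwarz \cite{KS} obtained symmetric powers for even-dimensional tori and for $\Z_2$ and $\Z_4$ orbifolds with isolated fixed points. They classify the solutions on all modules at once. They then use the principle that the topological numbers select one connected component of the space of solutions. For orbifolds this principle is stated in \cite{KS} but not proved.

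Tori of any dimension were later treated in \cite{NS}, under an integrability assumption on the module. The orbifold $T^4/\Z_2$ was also considered in \cite{KKL}. Much is now known about the K-theory, the modules and the Morita equivalences of noncommutative orbifolds (see \cite{Walters}, \cite{ELPW}, \cite{CL}, \cite{CK}). We know of no determination of $\M(E)$ for general orbifold groups. In this paper we extend the formula of \cite{KS} to all groups with isolated fixed points. For two large classes of orbifolds we also find exactly when the principle behind it is true.

In the commutative case D0 branes on toroidal orbifolds were studied in \cite{RW}, \cite{GLY}. When the curvature vanishes as well, the solutions are the band representations of crystal physics \cite{Cano}. The deformations that we call moves are known there as lattice homotopies \cite{Po}. Stable equivalence of band representations is studied in \cite{Hwang}, and several equivalence relations between them are considered in \cite{Shiozaki}. We claim no novelty for distinguishing deformation from isomorphism in that setting. Our results are classifications that hold in all dimensions, for all curvatures and for all noncommutativity parameters.

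The plan of the paper is the following. Section 2 fixes notation and collects standard facts. In section 3 we show that the irreducible solutions of a given curvature on any noncommutative torus form a commutative torus $X$. In section 4 we describe the components of $\M(E)$ for an arbitrary finite group $G$ and construct charges that depend only on $E$.

Sections 5 and 6 concern {\it factorized} orbifolds. This means that the torus is a product of invariant subtori, and that $G$ acts on the $i$-th one through a quotient $G/K_i$ whose nontrivial elements have isolated fixed points. In section 5 we prove that every $\M(E)$ is connected if the kernels $K_i$ are totally ordered by inclusion. For a single factor we obtain $\M(E)\cong\Sym^r(X/G)$ and compute $r$. This includes the nonabelian orbifolds $T^4/G$ with $G\subset SU(2)$. In section 6 we prove the converse: if two kernels are incomparable, the number of components is unbounded. This happens for the supersymmetric orbifolds $T^6/\Z_{6-II}$ and $T^6/(\Z_2\times\Z_2)$.

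In section 7 we drop factorization and take $G$ cyclic. For prime order we find the maximal number of components for each curvature. For any order and any lattice of the form $D_0\oplus D_0$, we prove that all moduli spaces are connected exactly when the orbifold is factorized and the orders of the eigenvalues form a chain under divisibility.

Section 8 adds the scalar fields, and the appendix supplies a fact from K-theory. We do not consider discrete torsion. For noncyclic groups on lattices that are not factorized we obtain only the description of section 4.

\section{Modules and 1/2 BPS solutions}

Let $V$ be a real vector space of dimension $d$. Let $D\subset V^*$ be a lattice, $D^\vee\subset V$ its dual, and $\theta$ an alternating form on $V^*$. We put $e(t)=e^{2\pi it}$. The smooth noncommutative torus $A=A_\theta$ consists of rapidly decreasing series in unitaries $U_n$, $n\in D$, with
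$$
U_nU_m=e(\tfrac12\theta(n,m))U_{n+m}\,,\qquad \delta_vU_n=2\pi i\langle n,v\rangle U_n\quad(v\in V)\,.
$$
A module will mean a finitely generated projective left module with a Hermitian structure, and connections are compatible with that structure. A {\it solution} of curvature $f$ is a module $E$ with a connection satisfying
$$
[\nabla_v,\nabla_w]=2\pi i f(v,w)\cdot{\bf 1}\,.
$$
Morphisms of solutions are module maps that commute with the connections. We also regard the forms as maps, $\theta n=\theta(n,\cdot)\in V$ and $fv=f(v,\cdot)\in V^*$.

We use the following standard facts (see \cite{CR}, \cite{Rieffel}, \cite{NS}). The algebra $A$ is closed under holomorphic functional calculus in its $C^*$-completion. So the two algebras have the same modules, and isomorphisms can be chosen unitary. The form $f$ is determined by $E$, since the trace of the curvature does not depend on the connection. The parallel transport operators $T_v=e^{\nabla_v}$ preserve $E$ and obey
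$$
T_vU_n=e(\langle n,v\rangle)U_nT_v\,,\qquad T_vT_w=e(\tfrac12f(v,w))T_{v+w}\,.
$$
Finally, two connections induce one on $\Hom(E,E')$. Its Laplacian $\Delta=-\sum\nabla_i^2$ has compact resolvent on the $L^2$ completion and has smooth eigenvectors. Indeed, once complementary modules are added, $\Delta$ is a lower order perturbation of $-\sum\delta_i^2$.

We also need that a nonzero module $S=A^kP$ is full. Translates of the projection $P$ under the torus action are homotopic to $P$, so the closed ideal generated by its entries is invariant. Averaging a positive element shows that this ideal contains $1$. Thus $A$ is a summand of a multiple of $S$, and $\Hom(S,E)\ne0$ for every $E\neq0$.

\section{Constant curvature connections on tori of any dimension}

{\it Irreducible solutions.}\\
We use the Laplacian as in \cite{CR} and \cite{NS}. The parallel endomorphisms of a solution form a finite-dimensional $C^*$-algebra. Hence a solution is a finite sum of irreducible ones, and Schur's lemma holds.

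For $\xi\in V^*$ let $S^\xi$ be the solution obtained from $S$ by adding $2\pi i\xi$ to the connection. We say that $\phi\in\Hom(S,E)$ has {\it weight} $\xi$ if $\nabla_v\phi=2\pi i\langle\xi,v\rangle\phi$. Equivalently, $\phi$ is a morphism $S^\xi\to E$. If $S$ and $E$ have the same curvature, the operators $\nabla_v$ on $\Hom(S,E)$ commute. The eigenspaces of $\Delta$ then split into weight spaces, and the weights form a discrete set.

Since $\Hom(S,S')\neq0$, the group $V^*$ acts transitively on the set $X$ of classes of irreducible solutions of curvature $f$. We write the action as $x\mapsto x+\xi$. The stabilizer $\Lambda$ is the set of weights of $\End S$, so it is discrete. The weight space of each $\mu\in\Lambda$ is spanned by a unitary $Z_\mu$.

\medskip\noindent{\it The lattice $\Lambda$.}\\
Let $\Omega$ be the group of pairs $(v,n)\in V\times D$ with $v+\theta n\in D^\vee$. For such a pair the operator
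$$
Z(v,n)=e(-\tfrac12\langle n,v\rangle)\,T_vU_n
$$
commutes with $A$ and has weight $n-fv$. Writing $v=u-\theta n$ with $u\in D^\vee$, we get
$\langle n-fv,w\rangle=\langle fw,u\rangle+\langle n,w+\theta fw\rangle$.
So the vectors that pair integrally with all these weights form the discrete group
\begin{equation}\label{L}
L=\{w\in V:\ fw\in D\,,\ w+\theta fw\in D^\vee\}\,.
\end{equation}
For $w\in L$ the operator $Z(w,fw)$ has weight zero. On the irreducible solution $x$ it is therefore a scalar $\chi_x(w)$, and
\begin{equation}\label{chi}
\chi_{x+\xi}(w)=e(\langle\xi,w\rangle)\chi_x(w)\,.
\end{equation}
It follows that $\Lambda$ lies in the group $L^\perp$ of covectors that are integral on $L$. The weights $n-fv$ form a subgroup of $\Lambda$. This subgroup is closed, so it equals its double annihilator $L^\perp$. Thus $\Lambda=L^\perp$. As $\Lambda$ is discrete, $L$ spans $V$.

For section 7 we record a consequence of the commutation relations:
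\begin{equation}\label{ZZ}
Z(w,fw)\,Z(v,n)=e(\tfrac12\langle n,w+\theta fw\rangle)\,Z(v+w,n+fw)\,.
\end{equation}

\medskip\noindent{\it Existence.}\\
Suppose conversely that $L$ spans $V$. Take the Schwartz space $\cal S$ of the Schr\"odinger representation for the symplectic space $V/\ker f$. For $w\in2L$ put $U_{fw}=T_{-w}$. By (\ref{L}) we have $\theta(fw,fw')-f(w,w')\in4\Z$ on $2L$. So these operators represent the subalgebra $A_1\subset A$ attached to the group $2fL\subset D$, and they satisfy the Leibniz rule.

The Schwartz space is a finitely generated projective module over the algebra of any lattice in phase space, and the Heisenberg operators form a compatible connection on it \cite{Rieffel}. Hence $A\otimes_{A_1}{\cal S}$, with the connection $\delta\otimes1+1\otimes\nabla$, is a solution of curvature $f$. We have shown:

\result{I}{Solutions of curvature $f$ exist if and only if $L$ spans $V$. The irreducible ones then form a torus $X$, on which $V^*/L^\perp$ acts freely and transitively.}

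An existence criterion in terms of K-theory is given in \cite{AS}. For nondegenerate $f$ the torus $X$ is the torus $\tilde T^d$ of \cite{KS}.

\section{Arbitrary orbifold groups}

Let a finite group $G$ act linearly on $V$, preserving $D$ and $\theta$. It acts on $A$ by $U_n\mapsto U_{gn}$. A module over $A\rtimes G$, or $G$-module, carries a unitary representation $W$ with $W(g)U_n=U_{gn}W(g)$. A connection is equivariant if $W(g)\nabla_v=\nabla_{gv}W(g)$.

We denote by $\M(E)$ the space of equivariant constant curvature connections on $E$ modulo unitary $G$-module automorphisms. It carries the quotient of the norm topology. Its points are the classes of equivariant solutions whose underlying $G$-module is isomorphic to $E$. We consider only modules with $\M(E)\ne\emptyset$, so $f$ is $G$-invariant.

A {\it $g$-map} between solutions is a unitary operator that carries $U_n,\nabla_v$ to $U_{gn},\nabla_{gv}$. Choose a representative $S_x$ of each $x\in X$. Define $gx$ by requiring that a $g$-map $S_x\to S_{gx}$ exist. Then $g(x+\xi)=gx+g\xi$. The $g$-maps of $S_x$ to itself form a central extension $\tilde G_x$ of the stabilizer $G_x$ by $U(1)$.

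An equivariant solution decomposes as
$$
E=\bigoplus_{x\in X}S_x\otimes M_x\,,
$$
where $M_x$ is the space of morphisms $S_x\to E$. The group $\tilde G_x$ acts on $\Hom(S_x,E)$, and on $M_x$, by $\phi\mapsto W(g)\phi\tilde g^{-1}$. The solution is the sum, over the orbits of $G$ in $X$, of the induced solutions $\Ind_{G_x}^G(S_x\otimes M_x)$. All $S_x$ have the same underlying module. Therefore
$$
N=\sum_x\dim M_x=\dim E/\dim S_x
$$
depends only on $E$. We call $\sum_x\dim M_x\cdot x\in\Sym^NX$ the {\it cycle} of the solution.

\medskip\noindent{\it Connected components.}\\
Let $F_0$ be a solution equivariant under a subgroup $H$, and let $\xi\in V^*$ be $H$-invariant. We call the replacement
$$
F\oplus\Ind_H^GF_0\ \longrightarrow\ F\oplus\Ind_H^GF_0^{\,\xi}
$$
a {\it move}. It does not change the $G$-module. The shifts by $t\xi$, $0\le t\le1$, join its two ends in $\M(E)$.

Fix a connection $\nabla$, and measure lengths with a $G$-invariant metric. Choose $\epsilon$ so that the balls of radius $2\epsilon$ around the points of its cycle are embedded and disjoint. For such a point $x$, let $P$ be the projection of $\Hom(S_x,E)$ onto the weights with $|\xi|<\epsilon$. Its range is $M_x$. Let $P'$ be the same projection for another equivariant constant curvature connection $\nabla'$.

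The Dirac operators of $\nabla$ and $\nabla'$ on $\Hom(S_x,E)$ square to the Laplacians. They differ by a bounded operator of norm $O(\|\nabla'-\nabla\|)$. So $\|P-P'\|<1$ when $\nabla'$ is close to $\nabla$. Both projections commute with $\tilde G_x$, and hence
\begin{equation}\label{local}
\bigoplus_{|\xi|<\epsilon}M'_{x+\xi}\cong M_x
\end{equation}
as representations of $\tilde G_x$. Since $N$ is fixed, the whole cycle of $\nabla'$ lies in the balls of radius $\epsilon$.

Each $G_x$-orbit of vectors $\xi$ in (\ref{local}) gives a summand of $\nabla'$ that is induced from the stabilizer of $\xi$ in $G_x$. Move this summand by $-\xi$. By (\ref{local}), these moves together produce a solution isomorphic to $\nabla$. So the classes of solutions under moves are open as well as path connected:

\result{II}{Two points of $\M(E)$ lie in the same component if and only if they are related by finitely many moves. The cycle depends continuously on the point of $\M(E)$.}

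\noindent{\it Topological numbers.}\\
Let $C=x+(V^*)^g$ be a component of the fixed set $X^g$. Put $S=S_x$, choose a $g$-map $\tilde g$ of $S$, and let $\gamma(a)=\tilde ga\tilde g^{-1}$ on $\End S$. For $\mu\in\Lambda^g$ we have
\begin{equation}\label{mon}
\gamma(Z_\mu)=c(\mu)Z_\mu\,,
\end{equation}
where the character $c$ depends only on $g$ and $C$. We call $C$ {\it untwisted} if $c=1$, and {\it twisted} otherwise.

For $\xi\in(V^*)^g$ the operator $\tilde g$ is also a $g$-map of $S^\xi$, so it acts on $M_{x+\xi}$. If $C$ is untwisted, the trace of this action depends only on the point $x+\xi$. We can then define the {\it charge}
\begin{equation}\label{q}
q(g,C)=\sum_{y\in C}\tr(\tilde g\,|\,M_y)\,.
\end{equation}
In particular $q(1,X)=N$. We shall express the charge by a twisted trace, of the kind used for two-tori in \cite{Walters} and \cite{KSz2}.

The elements of $\End S$ are rapidly decreasing series in the $Z_\mu$. Define a linear functional $\tau$ on them by
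$$
\tau\bigl(Z_\mu^{-1}\gamma(Z_\mu)\bigr)=1\,,\qquad \tau(Z_\lambda)=0\ \text{ for }\lambda\notin(g-1)\Lambda\,.
$$
This is consistent because $c=1$. On these generators one sees that $\tau(Z_\nu^{-1}b\,\gamma(Z_\nu))=\tau(b)$. Hence $\tau(b\gamma(a))=\tau(ab)$ for all $a,b$.

Take finitely many $\phi_i\in\Hom(S,E)$ with $\sum\phi_i\phi_i^*=1$ and form
\begin{equation}\label{HS}
\sum_i\tau\bigl(\phi_i^*W(g)\phi_i\tilde g^{-1}\bigr)\,.
\end{equation}
For a second such family $\psi_j$ we have
$$
\phi_i^*W(g)\phi_i\tilde g^{-1}=\sum_j\bigl(\phi_i^*W(g)\psi_j\tilde g^{-1}\bigr)\,\gamma(\psi_j^*\phi_i)\,.
$$
The trace property now shows that both families give the same number. So (\ref{HS}) is an invariant of the $G$-module.

Given a connection, take for $\phi_i$ the embeddings $S^{\xi_i}\to E$ of an orthogonal decomposition into irreducible solutions. The $i$-th argument of $\tau$ has weight $(g-1)\xi_i$. It contributes only if $\xi_i\in\Lambda+(V^*)^g$, that is, if $x+\xi_i\in C$. In that case we may choose $\xi_i\in(V^*)^g$, and the term is a diagonal entry of $\tilde g$ on $M_{x+\xi_i}$. Thus (\ref{HS}) equals (\ref{q}):

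\result{III}{The charges of untwisted components depend only on the $G$-module.}

\section{Factorized orbifolds with nested kernels}

In this section and the next, $G$ acts faithfully and the orbifold is factorized. Thus $D=D_1\oplus\dots\oplus D_k$ with nonzero invariant summands. The action on $D_i$ has kernel $K_i$, and $G/K_i$ acts freely on $V_i\setminus\{0\}$. We allow $K_i=G$. Merging summands, we take the $K_i$ distinct.

A group acting linearly and freely on a sphere has only cyclic abelian subgroups, and its Sylow subgroups are cyclic or generalized quaternion \cite{Wolf}. Therefore
\begin{equation}\label{schur}
H^2(J,U(1))=0\quad\text{for every subgroup }J\subset G/K_i\,.
\end{equation}

\noindent{\it Solutions as families of vector spaces.}\\
Different $V_i$ have no common irreducible constituent, so $\theta$ and $f$ are block diagonal. By (\ref{L}) we have $L=\bigoplus L_i$. By (I) each factor then has its own torus $X_i$ of irreducible solutions. A tensor product of these is irreducible, because the zero weight space of its endomorphisms is one-dimensional. Since $\Lambda=\bigoplus\Lambda_i$, we get
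$$
X=X_1\times\dots\times X_k\,,\qquad S_x=S_{x_1}\otimes\dots\otimes S_{x_k}\,.
$$

Use (\ref{schur}) to split the central extension at one point of each orbit of $G/K_i$ in $X_i$, and induce. This gives $g$-maps $S_{x_i}\to S_{gx_i}$ that compose according to the group law and are identities for $g\in K_i$. We use their tensor products on the $S_x$. An equivariant solution is now the same as a finitely supported family of vector spaces $M_x$ with a linear $G$-action covering the action on $X$.

For $H\subset G_x$ and a representation $\rho$ of $H$, put
$$
[H,x,\rho]=\Ind_H^G(S_x\otimes\rho)\,.
$$
An $H$-invariant $\xi$ has $\xi_i=0$ unless $H\subset K_i$, and on the latter factors $H$ acts by identities. It follows that the moves are generated by
\begin{equation}\label{move}
[H,x,\rho]\to[H,x',\rho]\,,\qquad x'_i=x_i\ \text{ whenever }H\not\subset K_i\,.
\end{equation}
For the same reason all components of all $X^g$ are untwisted, and $q(g,C)$ is the trace of $g$ on $\bigoplus_{x\in C}M_x$.

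\medskip\noindent{\it A normal form.}\\
Suppose now that $1=K_1\subset K_2\subset\dots\subset K_k$, and put $K_{k+1}=G$. Let $Y_j=X_1\times\dots\times X_j$, with $Y_0$ a point. For $y\in Y_j$ let $C_y\subset X$ be the fiber over $y$, and put $H_y=G_y\cap K_{j+1}$.

By (\ref{move}), the class of $[H_y,x,\rho]$ under moves is the same for all $x\in C_y$. We denote it by $[y,\rho]$ and call $j$ its level. Every solution is a sum of terms of level $k$.

For $j\ge1$ let $y^-\in Y_{j-1}$ be the image of $y$. Since $K_j$ acts trivially on $X_j$, we have $H_{y^-}=G_y\cap K_j$. So $H_{y^-}\subset H_y$, and both are normal in $G_y$. There are relations
\begin{equation}\label{rel}
[gy,g\rho]=[y,\rho]\,,\qquad [y,\Ind_{H_{y^-}}^{H_y}\sigma]=[y^-,\sigma]\,.
\end{equation}

Let $\bar\rho$ be the vector that lists, for each $G_y$-orbit of irreducible representations of $H_y$, the total multiplicity of that orbit in $\rho$. By the first relation, $[y,\rho]$ depends only on $\bar\rho$. For irreducible $\sigma$ put $\iota_\sigma=\overline{\Ind\sigma}$. It depends only on the $G_y$-orbit of $\sigma$. We need two properties of these vectors, which come from Clifford theory \cite{Isaacs}.

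First, different orbits of $\sigma$ give vectors with disjoint supports. This is because an irreducible representation of $H_y$ restricts to a single $H_y$-orbit of irreducible representations of $H_{y^-}$.

Second, each $\iota_\sigma$ has an entry equal to $1$. Let $I\subset G_y$ be the stabilizer of $\sigma$. The group $I/H_{y^-}$ embeds in $G/K_j$, so by (\ref{schur}) $\sigma$ extends to $I$. Restrict this extension to $I\cap H_y$ and induce it to $H_y$. The result $\lambda$ is irreducible and $I$-invariant, and it occurs once in $\Ind\sigma$. If $g\lambda$ also occurs there for some $g\in G_y$, then $g\sigma$ is $H_y$-conjugate to $\sigma$. Hence $g\in H_yI$ and $g\lambda=\lambda$. So the entry of $\iota_\sigma$ at the orbit of $\lambda$ is $1$.

Fix orbit representatives in each $Y_j$. Applying (\ref{rel}) from level $k$ downwards, we bring any class to the form
\begin{equation}\label{nf}
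\sum_{j=0}^k\ \sum_{y\in Y_j/G}[y,\rho_y]\,,\qquad \bar\rho_y\not\ge\iota_\sigma\ \text{ for all }\sigma\text{ if }j\ge1\,.
\end{equation}
Here $\ge$ is meant entry by entry.

\medskip\noindent{\it The charges determine the normal form.}\\
Take two expressions (\ref{nf}), with data $\rho_y$ and $\rho'_y$, that have equal charges. Suppose they agree above level $j\ge1$. Charges are additive, so we may discard those terms.

Let $y\in Y_j$ and $g\in H_y\setminus H_{y^-}$. Then $C_y$ is a component of $X^g$. Terms of lower level do not contribute to $q(g,C_y)$, since they are induced from subgroups of the normal subgroup $K_j$, which does not contain $g$. The other terms of level $j$ are supported away from $C_y$. So $q(g,C_y)$ is the character of $\Ind_{H_y}^{G_y}\rho_y$ at $g$.

Consequently the character of the virtual representation
$$
\pi=\sum_{a\in G_y/H_y}a(\rho_y-\rho_y')
$$
of $H_y$ vanishes outside $H_{y^-}$. Thus $[H_y:H_{y^-}]\,\pi$ is induced from the restriction of $\pi$ to $H_{y^-}$. It follows that $\bar\rho_y-\bar\rho'_y=\sum c_\sigma\iota_\sigma$, summed over orbits, with rational $c_\sigma$.

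The two properties above make each $c_\sigma$ an integer. If $c_\sigma\ge1$ then $\bar\rho_y\ge\iota_\sigma$, and if $c_\sigma\le-1$ then $\bar\rho'_y\ge\iota_\sigma$. Both are excluded, so the expressions agree at level $j$. At level $0$ the group $H_y$ is trivial, and the remaining multiplicity is fixed by $N$. With (II) and (III) this proves:

\result{IV}{If the kernels are totally ordered by inclusion, every $\M(E)$ is connected. It consists of all solutions that have the curvature and the charges of $E$.}

\noindent{\it Isolated fixed points.}\\
Let $k=1$. Write $M_x$ as $\rho_x$ plus as many copies as possible of the regular representation of $G_x$. Any solution is then isomorphic to
$$
F\oplus[1,x_1,\C]\oplus\dots\oplus[1,x_r,\C]\,,\qquad F=\bigoplus_{x\in X/G}[G_x,x,\rho_x]\,.
$$
This is the normal form, so $F$ and $r$ are determined by $E$. The points $x_a$ are arbitrary.

We obtain a surjection $\Sym^r(X/G)\to\M(E)$. It is continuous, because it lifts to an affine map from $(V^*)^r$ to connections on $E$. Its composition with the cycle map is injective. Hence $\M(E)$ is Hausdorff, and by compactness the surjection is a homeomorphism.

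To compute $r$, put $n_x=\dim\rho_x$. For an irreducible representation $\lambda$ of $G_x$ put
$$
t_x(\lambda)=-\frac1{\dim\lambda}\sum_{g\in G_x,\ g\neq1}q(g,x)\,\overline{\tr\lambda(g)}\,.
$$
The multiplicity of $\lambda$ in $\rho_x$ is $(n_x-t_x(\lambda))\dim\lambda/|G_x|$. All multiplicities are nonnegative integers, and at least one is less than $\dim\lambda$. So $n_x$ is the least integer such that
\begin{equation}\label{nx}
n_x\ge\max_\lambda t_x(\lambda)\,,\qquad n_x\equiv t_x(1)\pmod{|G_x|}\,.
\end{equation}

\result{V}{If $G$ acts freely on $V\setminus\{0\}$, then
$$
\M(E)\cong\Sym^r(X/G)\,,\qquad r=\frac1{|G|}\Bigl(N-\sum_{x\in X}n_x\Bigr)\,,
$$
with $n_x$ given by (\ref{nx}).}

For trivial $G$ this reads $\M(E)\cong\Sym^NX$, in any dimension. For $G=\{\pm1\}$ it gives $n_x=|q(-1,x)|$. The $\Z_2$ and $\Z_4$ formulas of \cite{KS} are special cases.

\section{Factorized orbifolds with incomparable kernels}

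Suppose that neither of $K_1,K_2$ contains the other, and put $K=K_1\cap K_2$.

A nontrivial group acting linearly and freely on a sphere has a characteristic subgroup of prime order. For even order one takes $\{\pm1\}$. For odd order the Sylow subgroups are cyclic, so the group is solvable. The last nontrivial term of its derived series is abelian, hence cyclic, and contains such a subgroup.

Apply this to $K_2/K\subset G/K_1$ and to $K_1/K\subset G/K_2$. We get normal subgroups $P_1,P_2$ of $G$ with
$$
K\subset P_1\subset K_2\,,\qquad K\subset P_2\subset K_1\,,\qquad P_i/K\cong\Z_{p_i}\,,
$$
where $p_1,p_2$ are primes. The normal subgroup $H=P_1P_2$ satisfies $H/K\cong\Z_{p_1}\times\Z_{p_2}$, $H\cap K_1=P_2$ and $H\cap K_2=P_1$. Let $\alpha$ be the sum of the nontrivial characters of $H/P_2$, and $\beta$ the same sum for $H/P_1$. Both are invariant under conjugation by $G$.

Take $f=0$. The free module of rank one gives a $G$-fixed origin in each $X_i$. For $i=1,2$ the group $H$ acts on $X_i$ through $\Z_{p_i}$, with $p_i^{\dim V_i/(p_i-1)}\geq2$ fixed points. Choose nonzero fixed points $s\in X_1$ and $t\in X_2$, and regard them as points of $X$. Define
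\begin{align*}
F&=[H,0,\alpha]\oplus[H,s,\beta]\oplus[H,s+t,\alpha]\oplus[H,t,\beta]\,,\\
F'&=[H,0,\beta]\oplus[H,s,\alpha]\oplus[H,s+t,\beta]\oplus[H,t,\alpha]\,.
\end{align*}
For $p_1=p_2=2$ this pair has the pattern of the quartic relations of the binary four-cycle model in algebraic statistics \cite{GMS}.

\medskip\noindent{\it The two modules are isomorphic.}\\
It suffices to prove this before inducing from $H$ to $G$. Add to $F$ the solution $Q=S_0$, with the trivial representation of $H$. The representation $1\oplus\alpha$ is induced from $P_2$, so it can move along $X_1$. Likewise $1\oplus\beta$ can move along $X_2$.

Now carry $Q$ around the square $0\to s\to s+t\to t\to0$. On each side it takes along the summand of $F$ at the initial corner and leaves it at the next corner. The four moves give a unitary module map
$$
\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix}:\ F\oplus Q\to F'\oplus Q\,.
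$$

We choose the four maps as follows. On the first tensor factor fix an equivariant unitary $u:S_0\otimes(1\oplus\alpha)\to S_s\otimes(1\oplus\alpha)$. On the second fix $u':S_0\otimes(1\oplus\beta)\to S_t\otimes(1\oplus\beta)$. For the four sides use $u\otimes1$, $1\otimes u'$, $u^*\otimes1$ and $1\otimes u'^*$, with the identity on all further factors.

Let $a$ and $b$ be the blocks of $u$ and $u'$ between the summands with trivial character. A summand that has been left at a corner is not moved again. Therefore
$$
u_{22}=a^*a\otimes b^*b\ge0\,,
$$
and $1+u_{22}$ is invertible.

This lets us remove $Q$ by the usual feedback formula for a unitary block matrix. For each $\eta\in F$ there is a unique $\zeta\in Q$ such that $(\eta,\zeta)$ is sent to a pair of the form $(\eta',-\zeta)$. Explicitly,
$$
\eta'=\bigl(u_{11}-u_{12}(1+u_{22})^{-1}u_{21}\bigr)\eta\,.
$$
The same construction for the inverse unitary gives the inverse map. Thus $F$ and $F'$ are isomorphic $G$-modules, for every $\theta$.

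\medskip\noindent{\it The solutions cannot be joined.}\\
For $y\in X_1\times X_2$ let $M(y)$ be the sum of the $M_x$ over all $x$ that project to $y$. Consider the solutions
$$
E_j=F^{\oplus j}\oplus F'^{\,\oplus(m-j)}\,,\qquad 0\le j\le m\,.
$$
They live on one module. Each has the following property: whenever $M(y)\neq0$, the point $y$ is fixed by $H$ and $M(y)$ is a sum of copies of $\alpha$ and $\beta$ as a representation of $H$.

A solution with this property has no summand $[J,x,\rho]$ with $J\subset K_1$. Otherwise some $M(y)$ would contain $\Ind_{J\cap H}^H\rho$ with $J\cap H\subset P_2$. That representation is unchanged by tensoring with characters of $H/P_2$. If it contained a constituent of $\alpha$, it would contain the trivial character. If it contained a constituent of $\beta$, it would contain a character nontrivial on both $P_1$ and $P_2$. Neither is allowed. The case $J\subset K_2$ is excluded in the same way.

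By (\ref{move}), no move can then change the first two coordinates. So all $M(y)$, and with them the property, are preserved by any sequence of moves. For $E_j$ we have
$$
M(0)=[G:H]\,\bigl(j\alpha+(m-j)\beta\bigr)\,.
$$
Hence the $E_j$ lie in $m+1$ different components. Together with (IV) this gives:

\result{VI}{On a factorized orbifold with any invariant $\theta$, all spaces $\M(E)$ are connected if and only if the kernels $K_i$ are totally ordered by inclusion. Otherwise the number of components is unbounded as $E$ varies.}

For example, consider the supersymmetric cyclic orbifolds of $T^6$ on factorized lattices. The condition holds for $\Z_3$, $\Z_4$, $\Z_{6-I}$, $\Z_7$, $\Z_{8-I}$, $\Z_{8-II}$, $\Z_{12-I}$ and $\Z_{12-II}$. It fails for $\Z_{6-II}$, which acts on three two-tori with orders $2$, $3$ and $6$. There the third kernel is trivial, so the $E_j$ admit no nontrivial move at all. We get a module that is free of rank $6m$ over $A$ and carries at least $m+1$ isolated solutions. The condition also fails for the usual action of $\Z_2\times\Z_2$ on $(T^2)^3$.

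\section{Cyclic orbifolds}

Without factorization, components of the fixed sets can be twisted. This is a second source of disconnectedness.

\medskip\noindent{\it Groups of prime order.}\\
Let $G=\langle h\rangle$ have prime order $p$, and let $D$ be arbitrary. Fix $f$, and let $b$ be the number of twisted components of $X^h$. The solutions $\Ind_1^GS_x$ form one class under moves, which we call $R$. The other building blocks are the $S_x$ with $x\in X^h$, equipped with one of the $p$ possible operators $W(h)$. The sum of all $p$ choices at one point has class $R$.

By (\ref{mon}), a move by $\mu\in\Lambda^h$ returns $x$ to itself and multiplies $W(h)$ by $c(\mu)^{-1}$, a $p$-th root of unity. So on a twisted component $C$ all choices belong to one class $B_C$, and
\begin{equation}\label{pB}
pB_C=R\,.
\end{equation}
Every class can therefore be written as
$$
rR+\sum_{C\ {\rm untwisted}}S_{x_C}\otimes\rho_C+\sum_{C\ {\rm twisted}}\nu_CB_C\,,\qquad 0\le\nu_C<p\,.
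$$
Here $x_C\in C$ is a chosen point with a chosen $h$-map of order $p$, and $\rho_C$ does not contain the regular representation.

By (III) the module determines the $\rho_C$. It then determines $pr+\sum\nu_C$ through $N$. The number $\nu_C$ is the residue of $\sum_{x\in C}\dim M_x$ modulo $p$, and no move changes it. So the components of $\M(E)$ are labeled by those tuples $(\nu_C)$ that occur, and all of these have the same sum modulo $p$.

The group $K_0(A\rtimes\Z_p)$ has no $p$-torsion (see the appendix). By (\ref{pB}), all $B_C$ therefore have the same class in it. Since $S_x$ is full, every $G$-module is a summand of a multiple of $R$. Thus for large $n$
\begin{equation}\label{stable}
B_C\oplus R^{\oplus n}\cong B_{C'}\oplus R^{\oplus n}\quad\text{as $G$-modules.}
\end{equation}
Once enough copies of $R$ are present, every tuple with the prescribed sum occurs:

\result{VII}{For $G=\Z_p$ the space $\M(E)$ is connected if $b\le1$. If $b\geq 1$ it has at most $p^{\,b-1}$ components, and $\M(E\oplus R^{\oplus n})$ has exactly $p^{\,b-1}$ components for all large $n$.}

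\noindent{\it A curvature with twisted components.}\\
Now let $G$ be cyclic and let $h\in G$ have prime order $p$. Write $V=V_+\oplus V_-$, where $V_+=V^h$ and $V_-$ is its invariant complement. Put $D_\pm=D\cap V_\pm^*$.

Assume that $V_-^*$ has a nondegenerate rational $G$-invariant alternating form. Adding to $\theta$ a multiple of this form that is even on $D$ changes neither $A$ nor the action. So we may take $\theta$ nondegenerate on $V_-^*$. Define a $G$-invariant curvature by $f=0$ on $V_+$ and $\theta f=-1$ on $V_-$. Then
$$
L=(D^\vee\cap V_+)\oplus\theta D_-\,,
$$
and solutions exist by (I).

For $w\in L$ the vector $w+\theta fw$ is the component $w_+$ of $w$ in $V_+$, while $fL\subset V_-^*$. So (\ref{ZZ}) shows that $\chi_x$ is a character of $L$. By (\ref{chi}), $x\mapsto\chi_x$ identifies $X$ with the character group of $L$, and it does so $G$-equivariantly. The components of $X^h$ are thus labeled by the finite group $\Sigma$ of $h$-invariant characters $s=\chi_x\circ\theta$ of $D_-$.

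The lattice $\Lambda^h$ is dual to $D^\vee\cap V_+$, so it consists of the projections $n_+$ of the vectors $n\in D$. The operator $Z(-\theta n,n)$ has weight $n_+$. Formula (\ref{ZZ}) with $w=\theta(1-h)n$ gives
$$
\gamma\bigl(Z(-\theta n,n)\bigr)=Z(-\theta hn,hn)=s\bigl((1-h)n\bigr)\,Z(-\theta n,n)\,.
$$
So the component $s$ is untwisted exactly when $s$ is trivial on $(1-h)D$. If $D\neq D_+\oplus D_-$, then $(1-h)D$ is strictly larger than $(1-h)D_-$. In that case the untwisted components form a proper subgroup of $\Sigma$.

For example, let $\Z_2$ act on $\Z^3$ by $(n_1,n_2,n_3)\mapsto(n_2,n_1,-n_3)$. Then $|\Sigma|=4$ and $b=2$, so some modules have a moduli space with two components. For the exchange of factors in $T^2\times T^2$ we find $b=3$, and some modules have four.

\medskip\noindent{\it Doubled lattices.}\\
Let $G$ be cyclic and $D=D_0\oplus D_0$, with any invariant $\theta$. Split $V^*$ according to the orders of the eigenvalues of a generator. On each piece $G$ acts through a quotient that is free away from zero. The kernels are nested exactly when these orders form a chain under divisibility. If $D$ splits accordingly, it is factorized and (VI) applies.

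Suppose it does not. The projections onto the pieces are integer combinations of the averaging operators of subgroups. So there is a minimal subgroup $H$ whose averaging operator does not preserve $D$. Let $K\subset H$ have prime index $p$. By minimality $D=D^K\oplus D'$ with $D'$ invariant, and $\theta$ is block diagonal for this splitting.

We first work with the action of $G/K$ on $D^K$. Let $h$ generate $H/K$. By the choice of $H$, the lattice $D^K$ is not the sum of its parts $D_+$ and $D_-$. The space $V_-^*$ is a sum of two copies of one rational representation, so it has the required alternating form. The preceding construction applies, and $\Sigma=\Sigma_0\oplus\Sigma_0$. The untwisted elements form a proper subgroup of $\Sigma_0$.

If $p$ divides $|G/H|$, the unique subgroup of order $p$ in $G/H$ is generated by the image of an element $g\in G/K$ with $g^p=h$. On $V_-$ its eigenvalues have order $p^2$, so there $\det(1-h)=\det(1-g)^p$. Hence $g$ fixes only $|\Sigma_0|^{1/p}$ elements of $\Sigma_0$, which again form a proper subgroup.

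No group is a union of two proper subgroups. So there is a twisted $s\in\Sigma_0$ whose stabilizer in $G/H$ has order $\ell$ prime to $p$. The components $C=(s,0)$ and $C'=(0,s)$ are twisted and lie in different orbits.

Induce the two sides of (\ref{stable}) from $H/K$ to $G/K$. Then tensor them with the free module of rank one for the lattice $D'$, with its trivial connection. We get two $G$-equivariant solutions on the same module.

As in section 5, the torus $X$ is the product of the tori for $D^K$ and $D'$. Project the cycle of a solution to the first of them. The result is $h$-invariant and varies continuously by (II). Its mass on $C$ is locally constant modulo $p$, because points that leave $C$ do so in orbits of length $p$. For our two solutions this residue is $\ell$ and $0$ respectively. So they lie in different components, and we conclude:

\result{VIII}{Let a cyclic group act faithfully on $D=D_0\oplus D_0$, and let $\theta$ be any invariant form. All spaces $\M(E)$ are connected if and only if $D_0$ is factorized and the orders of the eigenvalues of a generator form a chain under divisibility.}

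The doubling cannot simply be omitted. For the exchange of coordinates in $\Z^2$ the only invariant curvature is zero and $X^h$ is connected. By (VII) every $\M(E)$ is then connected, although the lattice is not factorized.

\section{Coulomb branches}

For $d\le9$ a BPS configuration also contains $9-d$ scalar fields. They are commuting Hermitian endomorphisms of $E$ that commute with $\nabla$ and $W$ \cite{KS}. Suppose the connection contains distinct irreducible equivariant solutions with multiplicities $m_i$. By Schur's lemma its Coulomb branch is
$$
\prod_i\Sym^{m_i}(\R^{9-d})\,.
$$
Scaling the scalars to zero is a deformation retraction of the full moduli space onto $\M(E)$. So the components found in sections 6 and 7 are not joined through Coulomb branches. A count of states with given charges has to take all of them into account.

\appendix
\section*{Appendix. Torsion in the K-theory of $\Z_p$ orbifolds}

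Let $G=\Z_p$. We show that $K_0(A_\theta\rtimes G)$ has no $p$-torsion.

The $C^*$-completion is a twisted group algebra of the amenable group $D\rtimes G$. The forms $t\theta$ give a homotopy from its cocycle to the trivial one. Homotopic cocycles on an amenable group give isomorphic K-groups (\cite{ELPW}, Theorem 0.3). So it is enough to consider $K_G^*(T)$, where $T$ is the character torus of $D$.

That this group is torsion free is stated in \cite{SV}. We give an independent argument for the part we need. It uses the theorem of Davis and L\"uck \cite{DL} that $K_*(C^*(D\rtimes\Z_p))$ is torsion free when the action on $D$ is free away from zero.

By the classification of $\Z_p$-lattices \cite{Curtis}, $D$ has an invariant sublattice of index prime to $p$ of the form
$$
\Z^{a}\oplus\Z[G]^{a'}\oplus\Z[e^{2\pi i/p}]^{a''}\,.
$$
Let $T'$ be its character torus. The kernel $\Phi$ of $T\to T'$ has order prime to $p$. Since $H^1(G,\Phi)=0$, the map $T^G\to T'^G$ is onto. It is bijective on components, because $\pi_0(T^G)$ is a $p$-group. So both $T\to T'$ and $T^G\to T'^G$ are isomorphisms in homology localized at $p$.

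The relative cellular chain complexes of $(T,T^G)$ and $(T',T'^G)$ are free over $\Z[G]$, so after localization they are equivariantly homotopy equivalent. The map of quotient pairs is therefore an isomorphism in localized homology, and hence in localized K-theory. By the five lemma $K_G^*(T)_{(p)}\cong K_G^*(T')_{(p)}$.

For odd $p$ write $T'=T_0\times(S^1)^n$, where $T_0$ comes from the last summand and $G$ permutes the circles. For $p=2$ take $T_0$ to be a point, and allow $G$ also to reflect circles. Filter $(S^1)^n$ by its open cells $\R^J$, $J\subset\{1,\dots,n\}$. The orbit of $J$ contributes the group $K^*_{G_J}(T_0\times\R^J)$, with compact supports.

Every class in this group extends to $T'$. One pulls it back along $(S^1)^n\to(S^1)^J\to\R^J\cup\{\infty\}$, which collapses all other cells of dimension at most $|J|$, and induces from $G_J$ to $G$. Hence $K_G^*(T')$ is an iterated extension of these groups.

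If $G_J=1$, the group is the K-theory of a torus, up to a shift. If $G_J=G$ and $p$ is odd, $\R^J$ is the sum of a trivial and a complex representation. The Thom isomorphism then gives $K_G^*(T_0)$, which is torsion free by \cite{DL}. For $p=2$ the Thom isomorphism leaves either the representation ring or the K-theory of the sign line, which is $\Z$. All the groups are torsion free, and the claim follows.

\end{document}
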